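\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Arb}{\mathrm{Arb}}
\newcommand{\MSB}{\mathrm{MSB}_0}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\parity}{\textsc{Parity}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}

\title{A Shortcut across the Crane Beach:\\
  Finite-Degree Predicates by Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A short proof is given of a theorem of Cadilhac and Paperman: every language
  with a neutral letter that is definable in first-order logic with the order
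  and finite-degree predicates is definable with the order alone.  The only
  tools are the compactness theorem and Ehrenfeucht-Fraïssé games.  In
  particular, the lower bound $\parity \notin \AC$, on which the original proof
  depends, is not needed.  The argument preserves quantifier rank, and it is
  shown as an application that it also preserves quantifier alternation.
\end{abstract}

\section{Introduction}

The theorem of Ajtai~\cite{ajtai} and Furst, Saxe, and Sipser~\cite{fss} that
$\parity \notin \AC$ can be read as a statement about logic: parity is not
definable in $\FO[\Arb]$, first-order logic with all numerical predicates.  One
feature of $\parity$ is that it has a \emph{neutral letter}, that is, a letter
whose occurrences have no bearing on membership.  Since such a letter lets us
move the other ones around freely, provided that their order is kept, one may
ask of any family of numerical predicates:

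\begin{center}
  \emph{Given a neutral letter, does the order suffice?}
\end{center}

The Crane Beach Conjecture predicted that it always does.  Barrington et
al.~\cite{bilst} refuted it, while confirming it for some families, such as the
monadic predicates.  Cadilhac and Paperman~\cite{cp} then gave a positive answer
for the large class $\Fin$ of \emph{finite-degree} predicates.  They also showed
that this logic is close to the full one: adding to $\FO[\leq, \Fin]$ the
predicate $\MSB$, which erases the leading bit of a number, yields all of
$\FO[\Arb]$.

Their proof has three stages.  First, a two-party protocol evaluates the formula,
using three zones of positions whose boundaries move at each quantifier.
Second, two theorems of Fijalkow and Paperman~\cite{fp} on monadic second-order
logic turn this protocol into the regularity of the language.  Third,
$\parity \notin \AC$ is invoked to pass from regularity to $\FO[\leq]$.  They ask
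in their conclusion whether the lower bound can be avoided.

In this paper, all three stages are replaced with one observation: \emph{in a
nonstandard model of the integers, a finite-degree predicate never relates a
standard element to a nonstandard one.}  The nonstandard part can thus be
detached and used as a building block.  We write a letter $a$ somewhere in it,
and the neutral letter everywhere else.  Appending this block to a word has the
same effect, for the formula at hand, as appending $a$ after some neutral
padding.  The block does not depend on the word, so the formula is in effect
reading its input through a fixed substitution of blocks for letters.  A
two-line strategy for Duplicator then concludes.

\emph{Structure of the paper.}\quad Section~\ref{sec:prelim} fixes notation and
states the three textbook results that we use.  Section~\ref{sec:main} contains
the whole proof.  Section~\ref{sec:alt} applies it to quantifier alternation.

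\emph{Previous works.}\quad Finite-degree predicates come from
Paperman~\cite{paperman}, who treated two-variable logic using Ramsey's theorem
and games.  The proof in~\cite{cp} is the only earlier one that we know for full
first-order logic.  Both papers use neutral padding to keep the meaningful
letters out of reach of the predicates, and we owe this idea to them.

Nonstandard models have long served to prove collapse results for database
queries, notably in the works of Benedikt et al.~\cite{bdlw} and Belegradek et
al.~\cite{bst}.  They also give proofs of the classical locality theorems, see
Dittmann~\cite{dittmann}.  The general collapse theorem applied in~\cite{bilst}
is however unavailable here, because $\FO[\leq, \Fin]$ has the independence
property~\cite{cp}.  Our Lemma~\ref{lem:sum} is a classical case of the
composition method of Feferman and Vaught~\cite{fv}, and the substitution of
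infinite models for letters is central to the work of van Gool and
Steinberg~\cite{gs} on pro-aperiodic monoids.  Our contribution is the choice of
the blocks and the way they are used, in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Logic on words}

Let $\N = \{0, 1, \ldots\}$ and let $A$ be a finite alphabet.  A word
$u = u_0 \cdots u_{n-1} \in A^*$ is seen as a structure on
$\{0, \ldots, n-1\}$, with the order $\leq$ and, for each $a \in A$, a unary
predicate $\mathbf{a}$ that marks the positions labeled $a$.  Existential
statements are false in the empty word $\varepsilon$.  For $e \in A$, the
infinite word $ue^\omega = ueee\cdots$ is likewise a structure on $\N$.

\subsection{On numerical predicates}

\begin{definition}[\cite{paperman,cp}]
  A relation $P \subseteq \N^d$, $d \geq 1$, has \emph{finite degree} if each
  integer occurs in only finitely many tuples of $P$.  The class of these
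  relations is denoted $\Fin$.
\end{definition}

On a word, finite or infinite, $P$ is interpreted by its restriction to the
positions of that word.  The logic $\FO[\leq]$ consists of the first-order
sentences over $\leq$ and the letter predicates, and $\FO[\leq, \Fin]$ further
allows predicates from $\Fin$.  A sentence \emph{defines} the set of finite words
that satisfy it.

\subsection{Crane Beach Property}

A letter $e$ is \emph{neutral} for $L \subseteq A^*$ if
$uv \in L \Leftrightarrow uev \in L$ for all $u, v \in A^*$.  A logic has the
\emph{strong Crane Beach Property} if each language with a neutral letter that it
defines can also be defined with $\leq$ as the only numerical predicate.

\subsection{Model theory}

The \emph{rank} of a formula is its nesting depth of quantifiers.  For two
structures over the same finite relational vocabulary, $M \equiv_k M'$ means that
they satisfy the same sentences of rank at most $k$.  For words, we write
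$w \sim_k w'$ when they satisfy the same such sentences of $\FO[\leq]$.  We use
the following results, valid for finite and infinite structures alike (see,
e.g.,~\cite{hodges}):
\begin{enumerate}
\item[(A)] Up to equivalence, there are finitely many sentences of rank at most
  $k$.  Hence $\equiv_k$ has finitely many classes, and each is defined by a
  sentence of rank at most $k$.  The same goes for $\sim_k$ and $\FO[\leq]$.
\item[(B)] $M \equiv_k M'$ iff Duplicator wins the $k$-round
  Ehrenfeucht-Fraïssé game on $M$ and $M'$.  In each round, Spoiler picks an
  element of one structure and Duplicator an element of the other; she wins if
  the chosen pairs form a partial isomorphism.
\item[(C)] \emph{Compactness.}  Over any vocabulary, a set of sentences has a
  model as soon as all its finite subsets do.
\end{enumerate}

\section{$\FO[\leq, \Fin]$ has the Crane Beach Property}\label{sec:main}

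\subsection{Ordered sums}

Consider structures over a finite relational vocabulary in which $\leq$ is a
linear order.  The \emph{sum} $M + M'$ is their disjoint union, with all of $M$
placed before all of $M'$.  No relation other than $\leq$ links the two summands.
Given a structure $R_a$ for each $a \in A$ and a word $w$ of length $n$, we let
\[R_w = R_{w_0} + R_{w_1} + \cdots + R_{w_{n-1}}\enspace.\]

\begin{lemma}\label{lem:sum}
  For all structures $S$, $S'$, $T$, and $(R_a)_{a \in A}$:
  \begin{enumerate}
  \item If $S \equiv_k S'$, then $S + T \equiv_k S' + T$;
  \item If $w \sim_k w'$, then $S + R_w + T \equiv_k S + R_{w'} + T$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \emph{(Point 1.)}\quad Duplicator follows her winning strategy on $S$ and $S'$,
  and copies the moves made in $T$.

  \emph{(Point 2.)}\quad She copies the moves made in $S$ and $T$.  When Spoiler
  picks an element $x$ of the summand at position $i$ of one word, she picks $x$
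  in the summand at position $i'$ of the other, where $i'$ is her winning reply
  to $i$ in the game on $w$ and $w'$.  This is possible since $i$ and $i'$ carry
  the same letter.

  In both cases, the summands that were visited are matched in an
  order-preserving way, and the moves within two matched summands form a partial
  isomorphism.  As only $\leq$ links distinct summands, Duplicator wins.
\end{proof}

\subsection{A toy example: the successor}

This example only serves as motivation.  Suppose that the sole predicate from
$\Fin$ is the successor, and let $Z_a$ be a copy of $\mathbb{Z}$ with one
position labeled $a$ and all others labeled $e$.  The sum $ue^\omega + Z_a$ looks
as follows:
\[\underbrace{u\,e\,e\,e\cdots}_{ue^\omega}\quad
  \underbrace{\cdots e\,e\,a\,e\,e\cdots}_{Z_a}\]
It is well known that $k$ rounds cannot tell this infinite stretch of $e$'s
before the $a$ from a long finite one.  Thus
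$ue^\omega + Z_a \equiv_k ue^mae^\omega$ for large $m$.

\emph{Takeaway.}  One structure, independent of $u$, simulates the action of
appending $a$ after some padding.  An arbitrary finite-degree predicate lacks the
translation invariance that suggested $Z_a$, but compactness will supply a
replacement.

\subsection{The case of $\FO[\leq, \Fin]$}\label{sec:proof}

\begin{theorem}\label{thm:main}
  $\FO[\leq, \Fin]$ has the strong Crane Beach Property.  More precisely, if a
  language with a neutral letter is defined by a sentence of $\FO[\leq, \Fin]$ of
  rank $k$, then it is defined by a sentence of $\FO[\leq]$ of rank at most $k$.
\end{theorem}
\begin{proof}
  Let $\phi$ be a sentence of rank $k$, using $P_1, \ldots, P_r \in \Fin$, that
  defines a language $L \subseteq A^*$ with neutral letter $e$.  Below,
  $\equiv_k$ refers to the vocabulary $\tau$ made of $\leq$, the $P_j$'s, and the
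  letter predicates.

  Let $\cN = (\N, \leq, P_1, \ldots, P_r, 0, 1, 2, \ldots)$, with a constant for
  each integer.  Take all the sentences true in $\cN$, together with the
  sentences $c > n$ for $n \in \N$, where $c$ is a new constant.  Any finite
  number of them hold in $\cN$ for a large enough $c$, so by compactness they
  have a model $\cN^*$.  Identifying each integer with the value of its constant,
  $\cN$ is a substructure of $\cN^*$, and the two satisfy the same sentences not
  involving $c$.  Let $R$ be the set of elements of $\cN^*$ that are not
  integers; note that $c \in R$.

  \begin{fact}\label{fact:split}
    $\cN^*$ is the sum of $\N$ and $R$: every integer is smaller than every
    element of $R$, and no tuple of any $P_j$ meets both $\N$ and $R$.
  \end{fact}
  \begin{proof}
    Let $n \in \N$.  In $\cN$, the elements $\leq n$ form a finite list, and by
    finite degree so do the tuples of $P_j$ that contain $n$.  That such a list
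    is exhaustive can be said in one sentence, which is then true in $\cN^*$.
    These lists contain only integers.
  \end{proof}

  We now define our blocks, which are $\tau$-structures:
  \begin{itemize}
  \item For $a \in A$, $R_a$ is the restriction of $\cN^*$ to $R$, with $c$
    labeled $a$ and all other elements labeled $e$;
  \item $T$ is the restriction of $R_e$ to the elements $\leq c$.
  \end{itemize}
  The block $R_a$ will append the letter $a$, and $T$ will end the word:

  \begin{fact}\label{fact:pad}
    For all $u \in A^*$ and $a \in A$:
    \begin{enumerate}
    \item $ue^\omega + R_a \equiv_k ue^mae^\omega$ for some $m \in \N$;
    \item $ue^\omega + T \equiv_k ue^m$ for some $m \in \N$.
    \end{enumerate}
  \end{fact}
  \begin{proof}
    \emph{(Point 1.)}\quad Given $z \geq |u|$, consider the labeling that writes
    $u$ on the first $|u|$ positions, $a$ at $z$, and $e$ everywhere else.  That
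    $x$ gets the letter $b$ is expressed by a formula $\lambda_b(x, z)$, namely
    the disjunction of $x = i$ for each $i$ with $u_i = b$, of $x = z$ if
    $b = a$, and of $x \geq |u| \land x \neq z$ if $b = e$.

    For a $\tau$-sentence $\theta$ and a fresh variable $z$, let $\theta'(z)$ be
    obtained by replacing each atom $\mathbf{b}(x)$ with $\lambda_b(x, z)$.  For
    every integer $n \geq |u|$, we have:
    \begin{align*}
      \cN \models \theta'(n) \quad&\Leftrightarrow\quad
        ue^{n-|u|}ae^\omega \models \theta\enspace,\\
      \cN^* \models \theta'(c) \quad&\Leftrightarrow\quad
        ue^\omega + R_a \models \theta\enspace,
    \end{align*}
    the second line by Fact~\ref{fact:split}.  Using~(A), let $\theta$ define the
    $\equiv_k$-class of $ue^\omega + R_a$.  The sentence
    $(\exists z)[z \geq |u| \land \theta'(z)]$ is true in $\cN^*$, with witness
    $c$.  It is therefore true in $\cN$, with some witness $n$, and
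    $m = n - |u|$ is as required.

    \emph{(Point 2.)}\quad Take $a = e$, and additionally restrict the
    quantifiers of $\theta'(z)$ to the elements $\leq z$.  The two structures on
    the right-hand side above become $ue^{n+1-|u|}$ and $ue^\omega + T$.  We
    conclude in the same way, with $\theta$ defining the class of
    $ue^\omega + T$.
  \end{proof}

  We claim that each $w \in A^*$ can be padded with $e$'s into a word $\tilde w$
  such that $e^\omega + R_w \equiv_k \tilde w e^\omega$.  This is trivial for
  $w = \varepsilon$.  If it holds for $w$, then it holds for $wa$, since by
  Lemma~\ref{lem:sum}.1 and Fact~\ref{fact:pad}.1, for some $m$:
  \[e^\omega + R_w + R_a \;\equiv_k\; \tilde w e^\omega + R_a
    \;\equiv_k\; \tilde w e^m a e^\omega\enspace.\]

  Now let $H(w) = e^\omega + R_w + T$.  By the claim, Lemma~\ref{lem:sum}.1, and
  Fact~\ref{fact:pad}.2, for some $m$:
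  \[H(w) \;\equiv_k\; \tilde w e^\omega + T \;\equiv_k\; \tilde w e^m\enspace.\]
  The last structure is a finite word, and it belongs to $L$ iff $w$ does, as $e$
  is neutral.  Since $\phi$ has rank $k$, we obtain:
  \begin{equation}\label{eq:key}
    w \in L \quad\Leftrightarrow\quad H(w) \models \phi\enspace.
  \end{equation}

  Finally, if $w \sim_k w'$, then $H(w) \equiv_k H(w')$ by Lemma~\ref{lem:sum}.2,
  and so $w \in L \Leftrightarrow w' \in L$.  Thus $L$ is a union of
  $\sim_k$-classes, and by~(A) it is defined by a sentence of $\FO[\leq]$ of rank
  at most $k$.
\end{proof}

\begin{remark}
  It is noted in~\cite{cp} that one may also allow monadic predicates $Q$ whose
  interpretation $Q_n$ varies with the length $n$ of the word.  This is covered
  as follows.  Equip $\cN$ with \emph{all} the relations on $\N$, among them
  $\hat Q = \{(x, z) \mid x \in Q_{z+1}\}$, and let
  \[Q_\infty = \{x \in \N \mid \cN^* \models \hat Q(x, c)\}\enspace,\]
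  which is itself a relation of $\cN$.  In infinite words and in the $R_a$'s,
  read $Q$ as $Q_\infty$, which is just one more finite-degree predicate.  In
  $T$, read $Q(x)$ as $\hat Q(x, c)$.  In the proof of Fact~\ref{fact:pad}.2,
  replace $Q(x)$ with $\hat Q(x, z)$.  For $z = n$ this is the correct
  interpretation $Q_{n+1}$, and for $z = c$ it is the interpretation of $Q$ in
  $ue^\omega + T$.  Nothing else changes.
\end{remark}

\section{On quantifier alternation}\label{sec:alt}

Equivalence~\eqref{eq:key} eliminates the predicates without altering $\phi$,
which makes it easy to keep track of resources other than the rank.  Say that a
sentence in negation normal form is $\Sigma_d$ if the quantifiers along each of
its branches form a word of $\exists^*\forall^*\exists^*\cdots$, with $d$ blocks.

\begin{proposition}\label{prop:sigma}
\end{proposition}
\vspace{-\baselineskip}
\noindent\emph{For all $d \geq 1$, every language of $\Sigma_d[\leq, \Fin]$ with a
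neutral letter is in $\Sigma_d[\leq]$.}

\begin{proof}
  Keep the notation of Theorem~\ref{thm:main}, with $\phi$ a $\Sigma_d$ sentence.
  Write $M \preceq M'$ if every $\Sigma_d$ sentence of rank at most $k$ that is
  true in $M$ is true in $M'$; for words, only sentences of $\FO[\leq]$ are
  considered.  By the usual one-sided form of~(B), this holds iff Duplicator wins
  the $k$-round game in which Spoiler plays in at most $d$ possibly empty phases,
  first in $M$, then in $M'$, and so on.

  The strategy of Lemma~\ref{lem:sum}.2 consults the game on $w$ and $w'$ only
  with moves on the side that Spoiler has chosen.  Hence $w \preceq w'$ implies
  $H(w) \preceq H(w')$, and by~\eqref{eq:key}, $L$ is upward closed for
  $\preceq$.  It is then defined by the disjunction, over $w \in L$, of the
  conjunction of the $\Sigma_d[\leq]$ sentences of rank at most $k$ true in $w$.
  By~(A), this amounts to a finite sentence, and it is $\Sigma_d$.
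\end{proof}

\begin{remark}
  The same strategy lifts pebble games, pebble for pebble.  Applied to the
  two-pebble game with a bounded number of alternations, the argument recovers
  the main theorem of~\cite{paperman}.
\end{remark}

\section{Conclusion}

We derived the strong Crane Beach Property of $\FO[\leq, \Fin]$ from the fact
that a nonstandard model splits into a sum, with no appeal to circuit complexity.
We point out two limits of the method, each of which suggests further work:
\begin{itemize}
\item It does not reprove $\parity \notin \AC$.  The predicate $\MSB$ relates
  every power of two to $0$, hence it also relates nonstandard elements to $0$,
  and Fact~\ref{fact:split} fails.  Is there a weaker form of splitting that
  tolerates $\MSB$ when the language is regular?
\item Cadilhac and Paperman ask whether their theorem survives the addition of
  modular quantifiers.  We do not address this, as these quantifiers have no
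  direct meaning in infinite structures.  Equipping the blocks with a notion of
  cardinality modulo $q$ would be a natural approach.
\end{itemize}

\begin{thebibliography}{12}

\bibitem{ajtai}
M.~Ajtai, ``$\Sigma^1_1$-formulae on finite structures,'' \emph{Ann. Pure Appl.
Logic}, vol.~24, pp.~1--48, 1983.

\bibitem{fss}
M.~Furst, J.~B. Saxe, and M.~Sipser, ``Parity, circuits, and the polynomial-time
hierarchy,'' \emph{Math. Systems Theory}, vol.~17, pp.~13--27, 1984.

\bibitem{bilst}
D.~A.~M. Barrington, N.~Immerman, C.~Lautemann, N.~Schweikardt, and D.~Thérien,
``First-order expressibility of languages with neutral letters or: The Crane
Beach conjecture,'' \emph{J. Comput. Syst. Sci.}, vol.~70, no.~2, pp.~101--127,
2005.

\bibitem{cp}
M.~Cadilhac and C.~Paperman, ``A crevice on the Crane Beach: Finite-degree
predicates,'' in \emph{LICS}, 2017, arXiv:1701.02673.

\bibitem{fp}
N.~Fijalkow and C.~Paperman, ``Monadic second-order logic with arbitrary monadic
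predicates,'' in \emph{MFCS}, 2014; full version arXiv:1709.03117.

\bibitem{paperman}
C.~Paperman, ``Finite-degree predicates and two-variable first-order logic,'' in
\emph{CSL}, 2015, arXiv:1507.05175.

\bibitem{bdlw}
M.~Benedikt, G.~Dong, L.~Libkin, and L.~Wong, ``Relational expressive power of
constraint query languages,'' \emph{J. ACM}, vol.~45, no.~1, pp.~1--34, 1998.

\bibitem{bst}
O.~V. Belegradek, A.~P. Stolboushkin, and M.~A. Taitslin, ``Extended
order-generic queries,'' \emph{Ann. Pure Appl. Logic}, vol.~97, pp.~85--125,
1999.

\bibitem{dittmann}
P.~Dittmann, ``Ultraproducts as a tool for first-order inexpressibility in the
finite and infinite,'' 2013, arXiv:1310.3137.

\bibitem{fv}
S.~Feferman and R.~L. Vaught, ``The first order properties of products of
algebraic systems,'' \emph{Fund. Math.}, vol.~47, pp.~57--103, 1959.

\bibitem{gs}
S.~J. van Gool and B.~Steinberg, ``Pro-aperiodic monoids via saturated models,''
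in \emph{STACS}, 2017, arXiv:1609.07736.

\bibitem{hodges}
W.~Hodges, \emph{Model Theory}. Cambridge University Press, 1993.

\end{thebibliography}

\end{document}
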